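\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof. }\ignorespaces}{\qed}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\WAIT}{\mathit{WAIT}}
\newcommand{\WAITB}{\mbox{\it WAIT-B}}
\newcommand{\RTJ}{\mbox{\it RT-J}}
\newcommand{\RTB}{\mbox{\it RT-B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}

\title{{\bf Optimal Online Scheduling of Jobs and Broadcasts with Restarts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online scheduling of weighted jobs and broadcast requests
with deadlines, where aborted work must be restarted from the beginning.
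For intervals, which have no slack, the best deterministic competitive
ratios were found in the early 1990s. With slack they have remained open.
We determine them, and show that slack costs nothing.
For broadcasts of equal length pages we give a 4-competitive algorithm,
closing the gap between the lower bound of 4 and the upper bound of 4.56
from 2006. We obtain the optimal ratio of 4 also for equal length jobs and
for C-benevolent jobs, where the previous bounds were 4.24 and 5.
For jobs whose weight per unit length varies by a factor of at most $k$,
we obtain the optimal ratio of $(1+\sqrt{k})^2$. This bound was known for
algorithms that resume preempted jobs; ours never resumes a job, and meets
the bound even against an optimum that does.
Finally, we give randomized algorithms with ratio $11/4$ for equal length
jobs, improving the ratio of 3 due to Fung, Poon and Zheng, and with ratio
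$2\sqrt{\eu}<3.3$ for broadcasts. \\

\noindent
{\bf keywords}: broadcast scheduling; job scheduling; preemption with
restart; online algorithms; competitive analysis
\end{abstract}

\section{Introduction}

This paper is about two online scheduling problems on a single machine.
In {\em job scheduling with restarts}, jobs arrive over time, each with a
length, a deadline and a weight. The scheduler earns the weight of every
job that it finishes by the deadline. It may abort a job, but then loses
the work done on that job. In {\em broadcast scheduling}, requests for
pages arrive over time, again with deadlines and weights, and one complete
broadcast of a page serves all requests waiting for it. Jobs correspond to
the case in which no two requests ask for the same page.

The {\em slack} of a job is the time by which its start can be delayed. A
job without slack is an {\em interval}. Deterministic interval scheduling
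is well understood, and its lower bounds apply to both problems. The known
upper bounds for jobs and broadcasts are larger, for a common reason. When
there is slack, the optimum can first do some other work while the online
algorithm runs a job, and then run that same job later. This adds 1 to the
ratio in the standard analysis. We show that the loss can be avoided
entirely.

\paragraph{Types of instances.}
No constant ratio is possible when lengths and weights are both arbitrary
\cite{Woeg94}. We treat the following standard restrictions:
\begin{enumerate}
\item equal length instances, of jobs or of broadcast requests;
\item C-benevolent instances, in which the weight of a job is a convex
increasing function of its length; and
\item bounded density instances, in which the weights per unit length of
any two jobs are within a factor of $k$.
\end{enumerate}
Deadlines are arbitrary in all cases.

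\subsection{Previous work}

Woeginger \cite{Woeg94} showed that the optimal deterministic ratio is 4
for equal length intervals and for C-benevolent intervals. On these
instances his algorithm aborts the current interval when one of more than
twice the weight arrives.

For broadcasts of equal length pages, Kim and Chwa \cite{KimChw04} gave a
5.83-competitive algorithm. Chan, Lam, Ting and Wong \cite{CLTW04} lowered
the bound to 5. Zheng et al.\ \cite{ZFCCPW06} lowered it to 4.56 with an
algorithm whose decisions to abort take deadlines into account. For the
special case of equal length jobs, Nguyen Kim Thang \cite{Thang11} reached
$2+\sqrt5\approx4.24$. For C-benevolent jobs, Borodin, He and Mottu
\cite{BHM26} recently proved a ratio of 5. To our knowledge these are the
best published upper bounds, and the lower bound is 4 in each case.

Bounded density instances are the classical model of an overloaded
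real-time system. Baruah et al.\ \cite{BKMMR+92} proved a lower bound of
$(1+\sqrt k)^2$. Koren and Shasha \cite{KorSha95} matched it with the
algorithm $D^{over}$, which resumes preempted jobs from the point where
they stopped. We know of no earlier algorithm that reaches this ratio with
restarts alone, even for $k=1$.

Fung, Poon and Zheng \cite{FPZ14} gave 2-competitive randomized algorithms
for several classes of intervals, and a 3-competitive one for equal length
jobs. Epstein and Levin \cite{EpsLev10} proved a randomized lower bound of
$1+\ln2$ for equal length intervals. We know of no randomized algorithm
for broadcasts with restarts that beats the deterministic bounds.

For unweighted jobs, slack does make the problem harder. Unweighted
intervals can be scheduled optimally online, while the optimal
deterministic ratio for jobs with restarts is 2 in general \cite{HPW00}
and $3/2$ for equal lengths \cite{CJST07}.

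\begin{table}[t]
\centerline{
\begin{tabular}{|l|c|c|c|} \hline
 & previous upper bound & this paper & lower bound \\ \hline
\multicolumn{4}{|l|}{\em deterministic} \\ \hline
equal length broadcasts & 4.56 \cite{ZFCCPW06} & 4 & 4 \cite{Woeg94} \\
equal length jobs & 4.24 \cite{Thang11} & 4 & 4 \cite{Woeg94} \\
C-benevolent jobs & 5 \cite{BHM26} & 4 & 4 \cite{Woeg94} \\
density ratio $k$ & 5 for $k=1$ \cite{BHM26} & $(1+\sqrt k)^2$
   & $(1+\sqrt k)^2$ \cite{BKMMR+92} \\ \hline
\multicolumn{4}{|l|}{\em randomized} \\ \hline
equal length jobs & 3 \cite{FPZ14} & 2.75 & 1.693 \cite{EpsLev10} \\
equal length broadcasts & 4.56 \cite{ZFCCPW06} & 3.298
   & 1.693 \cite{EpsLev10} \\ \hline
\end{tabular}}
\caption{Competitive ratios for scheduling with restarts}
\label{tab:results}
\end{table}

\subsection{Our results}

We determine the optimal deterministic ratio for all the types of
instances above; see Table~\ref{tab:results}. In each case it equals the
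ratio for intervals.

One algorithm, $\WAIT$, handles the three classes of jobs
(Section~\ref{sec:jobs}). It never aborts in favour of a job that can wait
until the current job ends. Such a job still affects its decisions,
because no lighter job is allowed to cause an abort either. As a result,
in a sequence of jobs that abort one another, only the first can be reused
by the optimum. The weights in such a sequence grow geometrically, and the
usual bound on their sum has enough room to pay for the first term again.

A page may have some requests that can wait and others that cannot, so
broadcasts need a different rule (Section~\ref{sec:broadcast}). We abort
when some page is worth more than twice the current broadcast {\em plus}
the best broadcast that could follow the current one. This gives ratio 4.

In Section~\ref{sec:random} we replace the factor of two by a random
factor and obtain the last two rows of the table. These two bounds are not
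known to be tight. Section~\ref{sec:LB} gives the deterministic lower
bounds, which are due to earlier authors.

Two ingredients come from earlier work. The geometric growth of weights
along a sequence of aborts is Woeginger's argument \cite{Woeg94}. Jobs
that can wait are distinguished from jobs that cannot in, for example,
\cite{KorSha95,CJST07,ZFCCPW06,Thang11}. Our contribution is the way in
which waiting work enters the threshold for aborting, and the analysis
that this makes possible.

\section{Preliminaries}

A {\em job} $J$ has an arrival time $r(J)$, a deadline $d(J)$, a length
$p(J)>0$ and a weight $w(J)>0$, all revealed at time $r(J)$. Its
{\em latest start time} is $x(J)=d(J)-p(J)\ge r(J)$. Times are real
numbers and instances are finite. An instance is
\begin{description}
\item[(i)] of {\em equal length} if $p(J)=1$ for all $J$;
\item[(ii)] {\em C-benevolent} if $w(J)=f(p(J))$ for all $J$, where $f$ is
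convex and strictly increasing on $[0,\infty)$ and $f(0)=0$;
\item[(iii)] of {\em density ratio $k$} if $p(J)\le w(J)\le k\,p(J)$ for
all $J$.
\end{description}

In broadcast scheduling all pages have length 1. A {\em request} $q$ names
a page and has an arrival time $r(q)$, a weight $w(q)>0$ and a latest
start time $x(q)=d(q)-1\ge r(q)$, where $d(q)$ is its deadline. A
broadcast that starts at time $s$ and is not aborted serves, on completion,
every unserved request $q$ for its page with $r(q)\le s\le x(q)$.

We write $\OPT$ for a fixed optimal schedule and for its value, and assume
that it never aborts. We write $\ALG$ for the value obtained by the online
algorithm. The algorithm is {\em $c$-competitive} if
$\OPT\le c\,\E[\ALG]$ on every instance. Instances do not depend on the
random choices of the algorithm.

At any time $t$, a completion is processed first, then all arrivals, and
then the algorithm makes its decision. A job or request is {\em pending}
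at $t$ if $r\le t\le x$ and the algorithm has not completed or served it
by time $t$. All our algorithms start something whenever the machine is
free and something is pending. They abort only at arrival times, and then
start something else at once.

A {\em run} is one attempt to execute a job or a broadcast. We number the
runs in order of time. Run $i$ has weight $w_i$ and length $p_i$, and
occupies $[s_i,t_i)$. Its {\em planned end} is $e_i=s_i+p_i$. Either it is
{\em completed} and $t_i=e_i$, or it is {\em aborted} and
$t_i=s_{i+1}<e_i$. In the case of jobs, $I_i$ denotes the job of run $i$.
Every time at which something is pending lies in some run.

A {\em chain} is a maximal sequence of consecutive runs
$a,a+1,\ldots,b$ in which all runs except the last are aborted. The chains
partition the runs. In a sum over chains, $a$ and $b$ always denote the
first and last run of the chain, and $S=w_a+\cdots+w_b$. Thus
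$\ALG=\sum_{\rm chains}w_b$.

Suppose that $\OPT$ starts a job, or a broadcast that serves a request, at
time $t$. We call that job or request {\em repeated} if the algorithm has
completed or served it by time $t$, and {\em live} otherwise. A live job
or request is pending at $t$, so $t$ lies in a run.

\section{An Algorithm for Scheduling Jobs}\label{sec:jobs}

\paragraph{Algorithm $\WAIT$.}
The algorithm has a parameter $\beta>1$. When the machine is free, it
starts a heaviest pending job. Suppose that jobs arrive at a time
$t\in(s_i,e_i)$ while run $i$ is in progress. Let $K$ be a heaviest
pending job at time $t$, with ties broken arbitrarily. The algorithm
aborts run $i$ and starts $K$ if and only if
\[
   w(K)>\beta w_i \quad\mbox{and}\quad x(K)<e_i .
\]

Only the heaviest pending job is considered. If that job can wait until
$e_i$, then there is no abort, however heavy the other jobs are compared
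with $I_i$. The following two lemmas hold for every instance.

\begin{lemma}\label{lem:pending}
If a job $J$ is pending at a time $t\in[s_i,t_i)$, then at least one of
the following holds:
\begin{description}
\item[(a)] run $i+1$ starts at time $t_i$, and $w(J)\le w_{i+1}$;
\item[(b)] run $i$ is completed, and $w(J)\le\beta w_i$.
\end{description}
\end{lemma}
\begin{proof}
Let $t'$ be the last time in $[s_i,t]$ that is either $s_i$ or an arrival
time. Then $J$ is pending at $t'$. Let $K$ be the heaviest pending job
that the algorithm chose at $t'$, so that $w(J)\le w(K)$. If $t'=s_i$
then $K=I_i$.

Suppose that $w(K)\le\beta w_i$. If run $i$ is completed then (b) holds.
If it is aborted then $w_{i+1}>\beta w_i$ and (a) holds.

Otherwise $K\ne I_i$, and $x(K)\ge e_i$ because there was no abort at
$t'$. So $K$ is still pending at $t_i$. A run therefore starts at $t_i$,
and every run starts a heaviest pending job. Hence $w_{i+1}\ge w(K)$ and
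(a) holds.
\end{proof}

\begin{lemma}\label{lem:geom}
Every chain satisfies $(\beta-1)S\le\beta w_b-w_a$.
\end{lemma}
\begin{proof}
We have $\beta w_i\le w_{i+1}$ for $a\le i<b$, so
$\beta S\le(S-w_a)+\beta w_b$.
\end{proof}

The term $-w_a$ will pay for the repeated jobs.

\subsection{Equal Length Instances}

\begin{lemma}\label{lem:repeat}
On equal length instances and on C-benevolent instances, the repeated jobs
have total weight at most $\sum_{\rm chains}w_a$.
\end{lemma}
\begin{proof}
Consider a completed run $i$ that is not the first of its chain. Since
$w_i>w_{i-1}$, we have $p_i\ge p_{i-1}$ in both types of instance, and so
$e_i>e_{i-1}$. The rule for aborting gives $x(I_i)<e_{i-1}$. Thus $\OPT$
cannot start $I_i$ at or after time $e_i$, and $I_i$ is not repeated.
Every repeated job is therefore the job of the first run of some chain.
\end{proof}

\begin{theorem}\label{thm:equal}
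With $\beta=2$, $\WAIT$ is $4$-competitive for equal length jobs.
\end{theorem}
\begin{proof}
Each run occupies a half-open interval of length at most 1, so $\OPT$
starts at most one job in it. Let $J$ be a live job that $\OPT$ starts in
run $i$. Charge its weight to run $i+1$ if Lemma~\ref{lem:pending}(a)
holds, and to run $i$ otherwise. Each run $i$ receives at most $w_i$ from
charges of the first kind. Charges of the second kind go only to completed
runs, and add at most $2w_i$. By Lemmas~\ref{lem:repeat} and
\ref{lem:geom},
\begin{equation}\label{eq:four}
   \OPT\ \le\ \sum_{\rm chains}(S+2w_b+w_a)
       \ \le\ \sum_{\rm chains}4w_b\ =\ 4\,\ALG .
\end{equation}
\end{proof}

\subsection{C-benevolent Instances}

Here $\OPT$ may start many jobs during one run. We use two consequences of
the convexity of $f$ and of $f(0)=0$:
\begin{align}
  f(u)+f(v)&\le f(u+v) && (u,v\ge0), \label{eq:super}\\
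  f(u)-f(u-\delta)&\le f(v)-f(v-\delta) && (0\le\delta\le u\le v).
  \label{eq:convex}
\end{align}

\begin{theorem}\label{thm:cben}
With $\beta=2$, $\WAIT$ is $4$-competitive for C-benevolent jobs.
\end{theorem}
\begin{proof}
Let $J$ be a live job that $\OPT$ starts at time $t\in[s_i,t_i)$. We
charge its weight as follows.
\begin{enumerate}
\item If $t+p(J)\le t_i$, charge $w(J)$ to run $i$.
\item If $t+p(J)>t_i$ and Lemma~\ref{lem:pending}(a) holds, let
$u=t_i-t$. Charge $f(u)$ to run $i$ and $f(p(J))-f(u)$ to run $i+1$.
Here $p(J)\le p_{i+1}$, since $f$ is strictly increasing.
\item Otherwise run $i$ is completed and $w(J)\le2w_i$. Charge $w(J)$ to
run $i$.
\end{enumerate}
At most one job started in run $i$ extends past $t_i$. So rule 3 charges
at most $2w_b$ to each chain.

We claim that rules 1 and 2 charge at most $w_i$ to run $i$. The charges
from jobs started in run $i$ are the $f$-values of the lengths of disjoint
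subintervals of $[s_i,t_i)$. If these have total length $\ell$, the charges
add up to at most $f(\ell)$ by (\ref{eq:super}). Since $\ell\le p_i$, this
proves the claim when nothing is charged from run $i-1$.

Otherwise there is one further charge, $f(p(J))-f(p(J)-\delta)$, from a
job $J$ that occupies $\OPT$ during $[s_i,s_i+\delta)$, where
$\delta\le p(J)\le p_i$. Then $\ell\le p_i-\delta$. By (\ref{eq:convex}),
the total is at most
\[
   f(p_i-\delta)+f(p(J))-f(p(J)-\delta)\ \le\ f(p_i)\ =\ w_i .
\]
This proves the claim. Together with Lemma~\ref{lem:repeat}, it gives
(\ref{eq:four}) again.
\end{proof}

\subsection{Bounded Density Instances}

Let $\OPT^{*}$ be an optimal schedule in the model where a preempted job
can be resumed, and also its value. Then $\OPT\le\OPT^{*}$. We compare
$\WAIT$ with this stronger benchmark. As in \cite{KorSha95}, the algorithm
is given $k$, and the proof bounds the value of the optimum by $k$ per
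unit of time on a suitable set, plus one job for each chain.

\begin{theorem}\label{thm:density}
With $\beta=1+\sqrt k$, $\WAIT$ satisfies
$\OPT^{*}\le(1+\sqrt k)^2\,\ALG$ on instances of density ratio $k$.
\end{theorem}
\begin{proof}
Let $T$ be the union, over all chains, of the intervals $[s_a,s_a+S)$. Its
total length is $|T|\le\sum_{\rm chains}S$. Since $t_i\le e_i\le s_i+w_i$,
induction along a chain gives
\begin{equation}\label{eq:span}
   e_i\ \le\ s_i+w_i\ \le\ s_a+w_a+\cdots+w_i \qquad (a\le i\le b).
\end{equation}
Hence $T$ contains $[s_i,s_i+w_i)$ for every $i$. In particular it
contains every run, and so every time at which a job is pending.

We divide the jobs $J$ completed by $\OPT^{*}$ into four groups.

{\em Group 1: $\WAIT$ completes $J$ in the first run of a chain.} These
jobs have total weight at most $\sum_{\rm chains}w_a$.

{\em Group 2: $\WAIT$ completes $J$ in a run $i$ with $i>a$.} The job is
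pending during $[r(J),s_i]$. Also,
$d(J)=x(J)+p(J)<e_{i-1}+w_i\le s_a+S$ by (\ref{eq:span}). Thus
$[r(J),d(J))\subseteq T$.

Every other job $J$ is never completed by $\WAIT$. It is pending
throughout $[r(J),x(J)]$, so $x(J)\in[s_i,t_i)$ for some $i$, and
$[r(J),t_i)\subseteq T$. Apply Lemma~\ref{lem:pending} at time $x(J)$.

{\em Group 3: alternative (a) holds.} Then
$d(J)<t_i+w(J)\le s_{i+1}+w_{i+1}$, and again
$[r(J),d(J))\subseteq T$.

{\em Group 4: only alternative (b) holds.} For a completed run $i$, let
$\mathcal J_i$ be the set of these jobs with $x(J)\in[s_i,t_i)$. Suppose
that it is not empty, and let $J^*$ be the member that $\OPT^{*}$ finishes
last. We have $w(J^*)\le\beta w_i$ and $d(J^*)<t_i+p(J^*)$. So $\OPT^{*}$
spends at most $p(J^*)$ time on $\mathcal J_i$ after $t_i$. It follows
that the total length of $\mathcal J_i\setminus\{J^*\}$ is at most the
time $\tau_i$ that $\OPT^{*}$ spends on $\mathcal J_i$ before $t_i$. All
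of that time lies in $T$, and the weight of $\mathcal J_i$ is at most
$k\tau_i+\beta w_i$.

A job in Group 2 or 3 weighs at most $k$ times the time spent on it, and
this time also lies in $T$. Different jobs use disjoint times, so
\[
  \OPT^{*}\ \le\ k|T|+\sum_{\rm chains}(\beta w_b+w_a)
          \ \le\ \sum_{\rm chains}(kS+\beta w_b+w_a).
\]
Lemma~\ref{lem:geom} with $\beta-1=\sqrt k$ gives
$kS\le\sqrt k\,(\beta w_b-w_a)$. Since $k\ge1$, each term of the last sum
is at most $(1+\sqrt k)\beta w_b=(1+\sqrt k)^2w_b$.
\end{proof}

\section{An Algorithm for Scheduling Broadcasts}\label{sec:broadcast}

\paragraph{Notations.}
Let $W(P,t)$ be the total weight of the requests for page $P$ that are
pending at time $t$, and let $V(t)=\max_PW(P,t)$. Suppose that run $i$
broadcasts page $P_i$. Let $R_i$ be the set of requests for $P_i$ that are
pending at $s_i$, so that $w_i=W(P_i,s_i)$. Let
\[
   h_i=\sum_{q\in R_i:\ x(q)\ge e_i}w(q)\ \le\ w_i .
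\]
If run $i$ is completed, this is the part of its weight that $\OPT$ could
still collect afterwards.

For $t\in[s_i,e_i]$, a request $q$ is {\em waiting} at $t$ if it has
arrived by time $t$, has not been served by time $s_i$, is not in $R_i$,
and has $x(q)\ge e_i$. Let $L_i(t)$ be the largest total weight of waiting
requests for a single page. This is the weight of the best broadcast that
could start at $e_i$, if run $i$ were completed and nothing arrived after
$t$. The function $L_i$ is non-decreasing.

\paragraph{Algorithm $\WAITB$.}
Every run starts a page $P$ that maximizes $W(P,\cdot)$ at that moment.
When the machine is free and a request is pending, the algorithm starts a
run. If requests arrive at a time $t\in(s_i,e_i)$ while run $i$ is in
progress, it aborts the run and starts a new one if and only if
\begin{equation}\label{eq:rule}
   V(t)>2w_i+L_i(t).
\end{equation}
The new run may broadcast the same page as the old one.

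\paragraph{Competitive Analysis.}
Let $o_i$ be the total weight of the live requests served by a broadcast
that $\OPT$ starts in run $i$. There is at most one such broadcast, and
$o_i=0$ if there is none. We set $w_{i+1}=0$ if run $i$ is the last run.

The next two lemmas do not depend on rule (\ref{eq:rule}). They hold for
every algorithm of the kind described in Section~2 that always starts a
heaviest page, and we will use them again in Section~\ref{sec:random}.

\begin{lemma}\label{lem:opt}
$\OPT\le\sum_io_i+\sum_{\rm chains}h_b$.
\end{lemma}
\begin{proof}
The live requests contribute $\sum_io_i$. Let $q$ be a repeated request,
served by a broadcast that $\OPT$ starts at time $t$. Then $q\in R_b$ for
some completed run $b$ with $e_b\le t\le x(q)$. So $q$ is counted in
$h_b$.
\end{proof}

\begin{lemma}\label{lem:step}
\begin{description}
\item[(i)] If run $i$ is aborted, then $h_{i+1}\le h_i+L_i(t_i)$.
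\item[(ii)] If run $i$ is completed, then $w_{i+1}\ge L_i(t_i)$.
\end{description}
\end{lemma}
\begin{proof}
(i) Let $q$ be counted in $h_{i+1}$. Then $x(q)\ge e_{i+1}>e_i$. If
$q\in R_i$, it is counted in $h_i$. Otherwise it is a request for the page
$P_{i+1}$ that is waiting at $t_i$.

(ii) The requests waiting at $t_i=e_i$ are pending at that time. If there
are any, the next run starts at $e_i$ with a heaviest page.
\end{proof}

\begin{theorem}\label{thm:broadcast}
$\WAITB$ is $4$-competitive for broadcasts of equal length pages.
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{eq:oi}
   o_i\le2w_i+L_i(t_i).
\end{equation}
We have $V(s_i)=w_i$. At every arrival time in $(s_i,t_i)$, condition
(\ref{eq:rule}) fails. Between arrivals $V$ does not increase, and $L_i$
never decreases. Hence $V(t)\le2w_i+L_i(t_i)$ throughout $[s_i,t_i)$. The
requests counted in $o_i$ are for one page and are all pending at one time
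in this interval, which proves (\ref{eq:oi}).

If run $i$ is aborted, then (\ref{eq:rule}) at time $t_i$ says that
\begin{equation}\label{eq:abort}
   w_{i+1}>2w_i+L_i(t_i),
\end{equation}
and so $o_i\le w_{i+1}$. If run $i$ is completed, then
$o_i\le2w_i+w_{i+1}$ by Lemma~\ref{lem:step}(ii). Summing over all runs and
applying Lemma~\ref{lem:opt}, we get
\begin{equation}\label{eq:total}
   \OPT\le\sum_{\rm chains}(S+2w_b+h_b).
\end{equation}

It remains to show that $S+h_b\le2w_b$ for every chain. We prove by
induction that
\[
   w_a+\cdots+w_i+h_i\le2w_i \qquad(a\le i\le b).
\]
For $i=a$ this is the inequality $h_a\le w_a$. For $i<b$,
Lemma~\ref{lem:step}(i), the induction hypothesis and (\ref{eq:abort})
give
\[
   w_a+\cdots+w_{i+1}+h_{i+1}\ \le\ 2w_i+L_i(t_i)+w_{i+1}\ \le\ 2w_{i+1}.
\]
So each term of (\ref{eq:total}) is at most $4w_b$, and
$\OPT\le4\,\ALG$.
\end{proof}

The theorem also covers soft deadlines. If the profit of a request is a
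non-increasing step function of the time at which it is served, then the
request is equivalent to several requests with hard deadlines, for the
same page and with the same arrival time.

\section{Randomized Algorithms}\label{sec:random}

At the start of run $i$, the algorithms of this section draw a new
independent number $U_i$ uniformly from $(0,1]$ and set $G_i=1/U_i$. Thus
$\Pr[G_i\ge y]=1/y$ for $y\ge1$, and $G_i$ has density $y^{-2}$ on
$[1,\infty)$. Random multiplicative thresholds have been used before, with
other distributions, for unit jobs in discrete time \cite{CCFJST06} and for
intervals \cite{EpsLev10}.

We regard equal length jobs as requests for distinct pages and keep the
notation of Section~\ref{sec:broadcast}. For a target ratio $c$, put
$g_i=cw_i-h_i$ if run $i$ is completed, and $g_i=0$ if it is aborted. All
quantities attached to a run that does not exist are 0.

\begin{lemma}\label{lem:potential}
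Suppose that each run $i$ has a number $z_i\ge0$, determined by
$G_1,\ldots,G_{i-1}$, such that
\begin{equation}\label{eq:pot}
   \E[\,g_i-o_i+z_{i+1}\mid G_1,\ldots,G_{i-1}\,]\ \ge\ z_i
\end{equation}
whenever run $i$ exists. Then the algorithm is $c$-competitive.
\end{lemma}
\begin{proof}
Runs start only at arrival times and completion times. An instance with
$n$ requests therefore has at most $2n$ runs, and $z_{2n+1}=0$. Inequality
(\ref{eq:pot}) is trivial when run $i$ does not exist. Taking expectations
and summing over $i\le2n$ gives $\E\sum_i(g_i-o_i)\ge z_1\ge0$. By
Lemma~\ref{lem:opt}, $c\,\ALG-\OPT\ge\sum_i(g_i-o_i)$.
\end{proof}

To verify (\ref{eq:pot}), we fix $G_1,\ldots,G_{i-1}$, scale the weights so
that $w_i=1$, and write $G=G_i$. Nothing is completed while run $i$ is in
progress. Hence the requests that would be pending at each
$t\in[s_i,e_i)$, if the run lasted until $t$, do not depend on $G$. We
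define $V(t)$ and $L_i(t)$ from these requests. We will also use
\begin{equation}\label{eq:log}
   u\ln y+v/y\ \ge\ u+u\ln(v/u)\qquad(u,v,y>0),
\end{equation}
which holds because the left side is smallest at $y=v/u$.

\subsection{Equal Length Jobs}

\paragraph{Algorithm $\RTJ$.}
When the machine is free, start a heaviest pending job. Abort run $i$ at
the first time in $(s_i,e_i)$ at which some pending job weighs more than
$G_iw_i$, and start a heaviest pending job.

This algorithm uses deadlines only to tell which jobs are pending. The
waiting jobs appear in the analysis instead.

\begin{theorem}\label{thm:rtj}
$\RTJ$ is $11/4$-competitive for equal length jobs.
\end{theorem}
\begin{proof}
Let $c=11/4$, $\alpha=11/10$ and $\sigma=3/5$. Call run $i$ {\em lasting}
if $x(I_i)\ge e_i$. Then $h_i=w_i$ for a lasting run, and $h_i=0$
otherwise. Define $z_i=\sigma w_i$ for a lasting run, and $z_i=\alpha w_i$
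otherwise. We verify (\ref{eq:pot}) with $w_i=1$.

For $t\in[s_i,e_i)$, let $m(t)\ge1$ be the maximum of $V$ over $[s_i,t]$.
Let $M$ be the maximum of $V$ over $[s_i,e_i)$. The run is in progress at
time $t$ if and only if $G\ge m(t)$, and it is completed if and only if
$G\ge M$. The schedule $\OPT$ is fixed and has at most one start time
$\tau$ in $[s_i,e_i)$. If there is none then $o_i=0$. Otherwise
\begin{equation}\label{eq:eo}
   \E[o_i]\ \le\ m(\tau)\Pr[G\ge m(\tau)]\ =\ 1 .
\end{equation}

Let $\ell$ be the largest weight of a job that is waiting at some time
before $e_i$, or 0 if there is no such job. Then $\ell\le M$.

If $G<M$, the run is aborted for a job $K$ with $w(K)>G$, so
$z_{i+1}\ge\sigma G$. If run $i+1$ is lasting, then
$x(K)\ge e_{i+1}>e_i$, so $K$ was waiting and $w(K)\le\ell$. Thus for
$\ell\le G<M$, run $i+1$ is not lasting and $z_{i+1}\ge\alpha G$.

If $G\ge M$, then $g_i=C$, where $C=7/4$ if run $i$ is lasting and
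$C=11/4$ otherwise. Moreover $z_{i+1}\ge\sigma\ell$ by
Lemma~\ref{lem:step}(ii).

Put $\lambda=\max(\ell,1)\le M$. Integrating against the density of $G$
gives
\[
   \E[g_i+z_{i+1}]\ \ge\ F:=\sigma\ln\lambda+\alpha\ln\frac M\lambda
       +\frac{C+\sigma\ell}{M}.
\]
By (\ref{eq:eo}) it suffices to show that $F\ge1+z_i$. That is, we need
$F\ge2.1$ when $C=11/4$, and $F\ge1.6$ when $C=7/4$.

{\em Case 1: $\ell<1$.} By (\ref{eq:log}),
$F\ge\alpha\ln M+C/M\ge\alpha+\alpha\ln(C/\alpha)$. This exceeds $2.107$
for $C=11/4$, and exceeds $1.610$ for $C=7/4$.

{\em Case 2: $\ell\ge1$.} Put $y=M/\ell$. Applying (\ref{eq:log}) to each
bracket below,
\[
   F=\Bigl(\sigma\ln M+\frac CM\Bigr)
     +\Bigl((\alpha-\sigma)\ln y+\frac\sigma y\Bigr)
   \ \ge\ \frac{11}{10}+\frac35\ln\frac{5C}{3}+\frac12\ln\frac65 .
\]
This exceeds $2.104$ for $C=11/4$, and exceeds $1.833$ for $C=7/4$.

So (\ref{eq:pot}) holds, and the theorem follows from
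Lemma~\ref{lem:potential}.
\end{proof}

\subsection{Broadcasts}

\paragraph{Algorithm $\RTB$.}
This is $\WAITB$ with condition (\ref{eq:rule}) replaced by
$V(t)>G_iw_i+L_i(t)$.

\begin{theorem}\label{thm:rtb}
$\RTB$ is $2\sqrt{\eu}$-competitive for broadcasts of equal length pages.
\end{theorem}
\begin{proof}
Let $c=2\sqrt{\eu}$ and $z_i=2w_i-h_i\ge w_i$. We verify (\ref{eq:pot})
with $w_i=1$.

For $t\in[s_i,e_i)$, let $m(t)$ be the maximum of 1 and of the values
$V(t')-L_i(t')$ at arrival times $t'\in(s_i,t]$. Let $M$ be the largest
value of $m$ on $[s_i,e_i)$. Again the run is in progress at $t$ if and
only if $G\ge m(t)$, and is completed if and only if $G\ge M$.

As in the proof of (\ref{eq:oi}), we have $V(t)\le m(t)+L_i(t)$. If $\OPT$
starts a broadcast at $\tau\in[s_i,e_i)$, then
$o_i\le m(\tau)+L_i(t_i)$ when $G\ge m(\tau)$, and $o_i=0$ otherwise. If
it starts none, then $o_i=0$. In either case
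\[
   \E[o_i]\le1+\E[L_i(t_i)].
\]

If $G<M$, then $w_{i+1}>G+L_i(t_i)$, and Lemma~\ref{lem:step}(i) gives
$z_{i+1}\ge2G+L_i(t_i)-h_i$. If $G\ge M$, then Lemma~\ref{lem:step}(ii)
gives $g_i+z_{i+1}\ge c+L_i(t_i)-h_i$. The terms $L_i(t_i)$ cancel, and by
(\ref{eq:log}),
\[
   \E[g_i-o_i+z_{i+1}]\ \ge\ 2\ln M+\frac cM-1-h_i
   \ \ge\ 1+2\ln\frac c2-h_i\ =\ 2-h_i\ =\ z_i .
\]
Lemma~\ref{lem:potential} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:LB}

The matching lower bounds are known, and they already hold for intervals.

\begin{theorem}[Woeginger \cite{Woeg94}]\label{thm:woeg}
No deterministic online algorithm for interval scheduling has a
competitive ratio below $4$ on equal length instances. The same holds on
C-benevolent instances.
\end{theorem}

The bound of Baruah et al.\ is usually stated for the model with
resumption. To apply it to restarts, we need the optimum in the
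construction not to preempt. We recall their argument to make clear that
it uses only intervals.

\begin{theorem}[Baruah et al.\ \cite{BKMMR+92}]\label{thm:baruah}
No deterministic online algorithm for interval scheduling has a
competitive ratio below $(1+\sqrt k)^2$ on instances of density ratio $k$.
\end{theorem}
\begin{proof}
Fix $c$ with $(\sqrt k-1)^2<c<(\sqrt k+1)^2$. Define $y_1=1$ and
$y_{i+1}=cy_i-k(y_1+\cdots+y_i)$. Then
$y_{i+2}=(c+1-k)y_{i+1}-cy_i$. Our choice of $c$ gives $(c+1-k)^2<4c$, so
the characteristic roots are not real and the sequence has a term that is
not positive. Let $y_{n+1}$ be the first such term.

Take $0<\delta<\min(y_1,\ldots,y_n)$. Put $u_1=0$ and
$u_{i+1}=u_i+y_i-\delta$. For $i\le n$, the adversary releases at time
$u_i$ a {\em major} interval $B_i$ of length and weight $y_i$. It also
releases {\em small} intervals, of length at most $\delta$ and density
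$k$, that tile $[u_i,u_{i+1})$. It stops releasing intervals for good as
soon as the algorithm is not running the most recent major interval. The
algorithm therefore completes at most one interval.

If it completes no major interval, then $\ALG\le k\delta$ and $\OPT\ge1$.
If it completes $B_i$, then all small intervals before $u_{i+1}$ were
released, and so was $B_{i+1}$ if $i<n$. Using $y_{n+1}\le0$ in the case
$i=n$, we get
\[
   \OPT\ \ge\ ku_{i+1}+y_{i+1}\ =\ cy_i-ki\delta,\qquad \ALG=y_i .
\]
Letting $\delta\to0$ shows that the ratio is at least $c$.
\end{proof}

Intervals are jobs, and equal length jobs are requests for distinct pages.
Combining these two bounds with Theorems~\ref{thm:equal}, \ref{thm:cben},
\ref{thm:density} and \ref{thm:broadcast} gives our main result.

\begin{corollary}
With restarts, the optimal deterministic competitive ratio is exactly $4$
for broadcasts of equal length pages, for equal length jobs and for
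C-benevolent jobs. It is exactly $(1+\sqrt k)^2$ for jobs of density ratio
$k$.
\end{corollary}

\section{Conclusion}

We have found the optimal deterministic ratios for broadcast scheduling
and for three classes of weighted jobs with restarts. In all four cases,
arbitrary deadlines are no harder than tight ones. For bounded density,
the ability to resume preempted jobs does not improve the ratio either.
We have also shown that randomization beats the deterministic optimum for
broadcasts, and improved the randomized bound for equal length jobs.

We have not determined the optimal randomized ratios, and our results do
not address the conjecture of \cite{FPZ14} that the ratio for intervals is
2. It would be interesting to know whether slack is also free for
randomized algorithms, that is, whether equal length jobs and equal length
intervals have the same ratio. Another open case is that of D-benevolent
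jobs, whose weights do not increase with their lengths. There the known
deterministic upper bounds are 4 for intervals \cite{Woeg94} and 5 for
jobs \cite{BHM26}.

\end{document}
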